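\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\title[Nonlocal Sobolev inequality]{Quantitative stability of a nonlocal Sobolev inequality near bubbles of both signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
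We study almost solutions of the critical Hartree equation
\[
(-\Delta)^su=\big(|x|^{-\mu}\ast|u|^p\big)|u|^{p-2}u,\qquad p=\frac{2N-\mu}{N-2s},
\]
for all $0<s<N/2$ and $0<\mu<N$, near sums of $\kappa_+$ positive and $\kappa_-$ negative weakly interacting bubbles. We prove that the $\dot H^{-s}$ residual bounds the interaction energies linearly if and only if $\mu<N-2s$ or $\kappa_+\kappa_-\le3$. Under this condition the distance to the sums of bubbles is bounded by an explicit function of the residual. For $s=1$ and $N\ge4$ the condition is necessary for that bound too. For positive bubbles the bound is optimal, and we refine it to a two-sided estimate which is linear in every dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Sobolev inequality}
Let $0<s<N/2$ and $2^*=2N/(N-2s)$. Denote by $\|u\|=\|(-\Delta)^{s/2}u\|_{L^2}$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar product of $\dot H^s=\dot H^s(\R^N)$. The Sobolev inequality $\|u\|_{L^{2^*}}\le C\|u\|$ has the Euler--Lagrange equation $(-\Delta)^su=|u|^{2^*-2}u$.

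For $s=1$, Struwe \cite{St} showed that nonnegative almost solutions of bounded energy are close to sums of bubbles. The distance is at most linear in the residual for one bubble (Ciraolo, Figalli and Maggi \cite{CFM}) and for several bubbles when $N\le5$ (Figalli and Glaudo \cite{FG}). Deng, Sun and Wei \cite{DSW} found the optimal nonlinear rates for $N\ge6$. Other values of $s$ were treated by Aryan \cite{Ar} and by Chen, Kim and Wei \cite{CKW}. These estimates concern positive bubbles. Premoselli \cite{Pr} raised the question of analogues in the sign-changing case.

\subsection{The Hardy--Littlewood--Sobolev inequality}
For $0<\alpha<N/2$ put $I_\alpha f=|x|^{-2\alpha}\ast f$. For $\xi\in\R^N$ and $\lambda>0$, writing $\hat x=\lambda(x-\xi)$, set
\[
w[\xi,\lambda](x)=\frac{\lambda}{1+|\hat x|^2},\qquad
\omega[\xi,\lambda](x)=\Big(\frac{2\hat x}{1+|\hat x|^2},\frac{1-|\hat x|^2}{1+|\hat x|^2}\Big)\in\Sp^N .
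\]
The map $\omega$ carries $w^Ndx$ to $2^{-N}$ times the surface measure. We use the Hardy--Littlewood--Sobolev (HLS) inequality and the Funk--Hecke formula in the following form; see \cite{Lieb,FL}.

\begin{proposition}
Let $0<\alpha<N/2$. Then $I_\alpha$ is bounded from $L^{N/(N-\alpha)}$ to $L^{N/\alpha}$. There is $C_\alpha>0$ such that, for every spherical harmonic $Y$ of degree $n\ge0$ on $\Sp^N$,
\begin{equation}\label{FH}
I_\alpha\big(w^{N-\alpha}Y(\omega)\big)=C_\alpha\,\chi_n(\alpha)\,w^\alpha Y(\omega),\qquad
\chi_n(\alpha)=\prod_{j=0}^{n-1}\frac{\alpha+j}{N-\alpha+j}.
\end{equation}
\end{proposition}

\subsection{The nonlocal Sobolev inequality}
Let $0<\mu<N$ and $p=(2N-\mu)/(N-2s)$. The two inequalities above combine to give
\[
\Big(\int_{\R^N}\big(|x|^{-\mu}\ast|u|^p\big)|u|^p\Big)^{1/p}\le C\|u\|^2 ,
\]
whose Euler--Lagrange equation is
\begin{equation}\label{EL}
(-\Delta)^su=F(u):=\big(|x|^{-\mu}\ast|u|^p\big)|u|^{p-2}u .
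\end{equation}
By \eqref{FH} there is a unique $c_0>0$ for which the \emph{bubbles} $W[\xi,\lambda]=c_0w[\xi,\lambda]^{(N-2s)/2}$ solve \eqref{EL}. Le \cite{Le} proved that every positive solution in $L^{2^*}$ of $u=(-\Delta)^{-s}F(u)$ is a bubble. The residual of a function $u\in\dot H^s$ is
\[
\Gamma(u)=\big\|(-\Delta)^su-F(u)\big\|_{\dot H^{-s}} .
\]

\begin{definition}
Fix integers $\kappa_\pm\ge0$ with $\kappa=\kappa_++\kappa_-\ge1$. Let $\M$ be the family of sums
$\sigma=\sum_{i=1}^\kappa\epsilon_iW[\xi_i,\lambda_i]$
in which $\kappa_+$ of the signs $\epsilon_i$ equal $1$ and $\kappa_-$ equal $-1$. Put
\[
q_{ij}=\Big(\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\lambda_i\lambda_j|\xi_i-\xi_j|^2\Big)^{-1},\qquad q(\sigma)=\max_{i\ne j}q_{ij},
\]
with $q(\sigma)=0$ if $\kappa=1$. We call $\sigma$ $\delta$-interacting if $q(\sigma)\le\delta$.
\end{definition}

Let $\beta=\min\{\mu,N-2s\}$. The interaction energy of two bubbles has order $q_{ij}^{\beta/2}$. Define the increasing function
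\[
\tau(x)=\begin{cases}
x,&\kappa=1\ \text{ or }\ \beta<\frac{N+2s}2,\\[1mm]
x\,(1+|\log x|)^{1/2},&\kappa\ge2\ \text{ and }\ \beta=\frac{N+2s}2,\\[1mm]
x^{\frac{N+2s}{2\beta}},&\kappa\ge2\ \text{ and }\ \beta>\frac{N+2s}2,
\end{cases}
\]
with $\tau(0)=0$.

For $s=1$ and $\mu\le4$, Piccione, Yang and Zhao \cite{PYZ} obtained $\dist(u,\M)\le C\Gamma(u)$ near one bubble, and near several positive bubbles when $N<6-\mu$. Liu, Zhang and Zou \cite{LZZ} treated several bubbles for $N=3$, $5/2<\mu<3$, and Yang and Zhao \cite{YZ} treated some cases with $N\ge6-\mu$. Two later papers are closest to ours.
\begin{itemize}
\item Dai, Hu and Peng, in the revised version of \cite{DHP}, prove $\dist(u,\M)\le C\tau(\Gamma(u))$ for $s=1$ and all $0<\mu<N$. They also bound the interaction, and show with two bubbles that the rate is sharp.
\item Lu, Yang and Zhao \cite{LYZ} prove the distance estimate for general $s$ when $\mu\le4s$.
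\end{itemize}
All of these works assume $\kappa_-=0$. We allow all $(N,s,\mu)$ and both signs. The relevant condition is
\begin{equation}\label{H}
\mu<N-2s\qquad\text{or}\qquad\kappa_+\kappa_-\le3 .\tag{H}
\end{equation}

\begin{theorem}\label{T1}
Let $N\ge1$, $0<s<N/2$, $0<\mu<N$, and assume \eqref{H}. There are $\delta,C>0$, depending only on $N,s,\mu,\kappa$, with the following property. Suppose that $u\in\dot H^s$ satisfies
\begin{equation}\label{close}
\|u-\widetilde\sigma\|\le\delta\quad\text{for some $\delta$-interacting }\widetilde\sigma\in\M .
\end{equation}
Then $u$ has a closest point in $\M$, and every closest point $\sigma$ satisfies
\begin{align}
\|u-\sigma\|&\le C\,\tau(\Gamma(u)),\label{distest}\\
q(\sigma)^{\beta/2}&\le C\,\Gamma(u).\label{intest}
\end{align}
\end{theorem}

Condition \eqref{H} cannot be weakened.

\begin{theorem}\label{T2}
Suppose that $\mu\ge N-2s$ and $\kappa_+\kappa_-\ge4$. Then there are $u_m\in\dot H^s$, with closest points $\sigma_m\in\M$, such that
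\[
\|u_m-\sigma_m\|+q(\sigma_m)\to0\qquad\text{and}\qquad\frac{\Gamma(u_m)}{q(\sigma_m)^{\beta/2}}\to0 .
\]
If $s=1$ and $N\ge4$, then in addition $\tau(\Gamma(u_m))/\dist(u_m,\M)\to0$.
\end{theorem}

Thus \eqref{intest} is equivalent to \eqref{H}, and so is \eqref{distest} when $s=1$ and $N\ge4$.

For positive bubbles we determine the residual up to constants. The failure of the linear estimate in high dimensions is due entirely to a correction that depends only on the parameters of the bubbles.

\begin{theorem}\label{T3}
Let $N\ge1$, $0<s<N/2$, $0<\mu<N$ and $\kappa_-=0$. There are $\delta,C>0$ and, for each $2\delta$-interacting $\sigma\in\M$, a function $\rho_\sigma$ with $|\rho_\sigma|\le\sigma/2$ and $\|\rho_\sigma\|\le C\tau(q(\sigma)^{\beta/2})$, such that the following holds. If $u$ satisfies \eqref{close} and $\sigma$ is a closest point to $u$ in $\M$, then
\begin{equation}\label{twosided}
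C^{-1}\Gamma(u)\le\|u-\sigma-\rho_\sigma\|+q(\sigma)^{\beta/2}\le C\,\Gamma(u).
\end{equation}
\end{theorem}

\begin{corollary}\label{C1}
Let $N\ge1$, $0<s<N/2$, $0<\mu<N$ and $\kappa_-=0$. Every nonnegative $u\in\dot H^s$ with
\[
\big(\kappa-\tfrac12\big)\|W[0,1]\|^2\le\|u\|^2\le\big(\kappa+\tfrac12\big)\|W[0,1]\|^2
\]
satisfies $\dist(u,\M)\le C\tau(\Gamma(u))$. For every $\kappa$ this is optimal: there are positive $u_m$ in this class with $0<\Gamma(u_m)\to0$ and $\dist(u_m,\M)\ge C^{-1}\tau(\Gamma(u_m))$.
\end{corollary}

\begin{remark}
For $s=1$ and $\kappa_-=0$, Theorem \ref{T1} and the upper bound in Corollary \ref{C1} are due to \cite{DHP}. What is new for $s=1$ is the case of mixed signs, its converse, and \eqref{twosided}. For $s\ne1$ the range $\mu>4s$ is new even for positive bubbles, and it contains all the cases with a power rate below one.

We do not decide whether \eqref{distest} alone can hold without \eqref{H} when $s=1$, $N=3$, or when $s\ne1$. Nor do we claim that $\tau$ is optimal for each mixed pattern of signs.
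\end{remark}

As in \cite{FG,DSW,DHP}, we estimate $u-\sigma$ by linear theory and then test the equation against the tangent directions. Regions where one bubble dominates, and the Schauder--Tychonoff theorem, are also used in \cite{DHP}. To handle signs, we use all tangent directions at once. This assigns to each bubble a force in $\R^{N+1}$. When $\mu<N-2s$ the Riesz interaction dominates, and any two bubbles attract whatever their signs. When $\mu\ge N-2s$ opposite signs repel, and equilibrium becomes a question about a weighted graph.

Section \ref{S2} collects estimates for sums of bubbles, and Section \ref{S3} contains the linear theory. In Section \ref{S4} we deduce the main results from two expansions, Propositions \ref{P1} and \ref{P2}. These are proved in Section \ref{S5}.

\textbf{Notations.} We write $X\lesssim Y$ if $X\le CY$ with $C=C(N,s,\mu,\kappa)$, and $X\approx Y$ if also $Y\lesssim X$. Constants may also depend on fixed auxiliary exponents. Unless another limit is indicated, $o(1)$ tends to zero with $\delta$, uniformly in the functions and bubbles involved. We put
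\[
a=\frac{N-2s}2,\quad b=\frac\mu2,\quad\gamma=\min\{a,b\}=\frac\beta2,\quad r=\frac N{N-a},\quad g(z)=|z|^{p-2}z,\quad I=I_b .
\]
Thus $0<a,b<N/2$, $ap=N-b$, $1<p<2^*=N/a$ and $N-a=(N+2s)/2$. The operator $G=(-\Delta)^{-s}$ is a positive multiple of $I_a$. We set $\D(u)=u-GF(u)$, so that $\Gamma(u)=\|\D(u)\|$. By the HLS and H\"older inequalities,
\begin{equation}\label{HLS}
\|Gf\|\lesssim\|f\|_{L^r},\qquad\|I(f_1)f_2\|_{L^r}\lesssim\|f_1\|_{L^{2^*/p}}\|f_2\|_{L^{2^*/(p-1)}} .
\end{equation}

\section{Quantitative estimates for sums of bubbles}\label{S2}

Fix $\sigma\in\M$ with $q=q(\sigma)\le\delta$ small. Let $w_i,\omega_i,W_i$ correspond to $(\xi_i,\lambda_i)$, and set
\[
U_i=\epsilon_iW_i,\qquad V_i=I(W_i^p),\qquad\eta=\tau(q^\gamma).
\]
The functions $W_i$, $V_i$, $F(W_i)$ are fixed positive multiples of $w_i^a$, $w_i^b$, $w_i^{N-a}$. We have $\eta=q^{\min\{\gamma,(N-a)/2\}}$ if $2\gamma\ne N-a$, and $\eta\approx q^\gamma|\log q|^{1/2}$ otherwise.

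Let $M=\max_iw_i$, and partition $\R^N$ into measurable sets $\Omega_i$ on which $w_i=M$. Define $t(x)\in[0,1]$ by requiring that $tM$ be the second largest of $w_1,\dots,w_\kappa$, with $t=0$ if $\kappa=1$. Then
\[
w_j\le tM\quad\text{outside }\Omega_j .
\]
The measure $d\m=M^Ndx$ has total mass $\approx1$. We write $|\cdot|_d$ for the norm of $L^d(\m)$. Note that $\|M^{N/d}\varphi\|_{L^d}=|\varphi|_d$.

\begin{lemma}\label{Lgeo}
Put $h_{ij}=1/(2q_{ij})$, so that $h_{jj}=1$. There are vectors $\zeta_{kj}\in\R^{N+1}$ such that
\begin{equation}\label{cos}
\frac{w_k}{w_j}=h_{kj}-\zeta_{kj}\cdot\omega_k,\qquad h_{ij}=h_{ki}h_{kj}-\zeta_{ki}\cdot\zeta_{kj}.
\end{equation}
These identities hold for arbitrary parameters, and for fixed $(\xi_k,\lambda_k)$ the map $(\xi_j,\lambda_j)\mapsto\zeta_{kj}$ is onto $\R^{N+1}$. If $q$ is small, $i,j,k$ are distinct and $\e_{kj}=\zeta_{kj}/|\zeta_{kj}|$, then
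\begin{gather}
q_{kj}\le\frac{w_k}{w_j}\le\frac1{q_{kj}},\qquad\frac{w_k}{w_j}\approx q_{kj}+\frac{|\omega_k-\e_{kj}|^2}{q_{kj}},\label{ratio}\\
|\e_{ki}-\e_{kj}|^2\lesssim\frac{q^2}{q_{ij}} .\label{angle}
\end{gather}
\end{lemma}

\begin{proof}
After a translation and a dilation, $(\xi_k,\lambda_k)=(0,1)$. Then $2h_{kj}=\lambda_j+\lambda_j^{-1}+\lambda_j|\xi_j|^2$, and direct substitution shows that $\zeta_{kj}=(\lambda_j\xi_j,\ \lambda_j-h_{kj})$ satisfies \eqref{cos}. A given vector $\zeta=(\zeta',\zeta^{N+1})$ is obtained from $\lambda_j=\sqrt{1+|\zeta|^2}+\zeta^{N+1}$ and $\xi_j=\zeta'/\lambda_j$.

Taking $i=j$ in \eqref{cos} gives $h_{kj}^2-|\zeta_{kj}|^2=1$. Hence $w_k/w_j\le2h_{kj}$, and likewise for $w_j/w_k$. Moreover,
\[
\frac{w_k}{w_j}=\frac1{h_{kj}+|\zeta_{kj}|}+\frac{|\zeta_{kj}|}2|\omega_k-\e_{kj}|^2,\qquad
\frac{|\zeta_{ki}||\zeta_{kj}|}2|\e_{ki}-\e_{kj}|^2=|\zeta_{ki}||\zeta_{kj}|-\zeta_{ki}\cdot\zeta_{kj}\le h_{ij}.
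\]
Since $|\zeta_{kj}|\approx1/q_{kj}$, this proves \eqref{ratio} and \eqref{angle}.
\end{proof}

The second identity in \eqref{cos} is the law of cosines in hyperbolic space.

\begin{lemma}\label{Lt}
For $0<z\le1$ and $0<\alpha\ne N/2$,
\[
\m(\{t>z\})\lesssim(q/z)^{N/2},\qquad\int t^\alpha\,d\m\lesssim q^{\min\{\alpha,N/2\}} .
\]
In particular $|t^\alpha|_d=o(1)$ for all $\alpha>0$ and $d<\infty$. For $j\ne k$ we also have $\int(w_kw_j)^{N/2}\approx q_{kj}^{N/2}|\log q_{kj}|$.
\end{lemma}

\begin{proof}
At a point of $\Omega_k\cap\{t>z\}$ we have $w_k/w_j<1/z$ for some $j\ne k$. Then $|\omega_k-\e_{kj}|^2\lesssim q/z$ by \eqref{ratio}. On $\Omega_k$ the measure $\m$ is $2^{-N}d\omega_k$, which gives the first bound. The second follows by the layer cake formula. By \eqref{ratio}, the last integral is comparable to $q_{kj}^{N/2}\int_{\Sp^N}(q_{kj}^2+|\omega-\e_{kj}|^2)^{-N/2}d\omega$.
\end{proof}

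\begin{lemma}\label{Lpot}
\begin{enumerate}
\item For $0<\alpha<N/2$ there is $d<\infty$ such that $|I_\alpha(M^{N-\alpha}\varphi)|\lesssim|\varphi|_dM^\alpha$ for all $\varphi\in L^d(\m)$.
\item $I(M^{N-b}t^\gamma)\lesssim M^bt^\gamma$.
\item $\|G(M^{N-a}t^\gamma)\|\approx\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $d$ whose conjugate exponent satisfies $\alpha d'<N/2$. By H\"older's inequality and \eqref{FH},
\[
I_\alpha(w_i^{N-\alpha}|\varphi|)\le\big(I_{\alpha d'}(w_i^{N-\alpha d'})\big)^{1/d'}\Big(\int w_i^N|\varphi|^d\Big)^{1/d}\lesssim w_i^\alpha|\varphi|_d .
\]
Now sum over $i$.

For (2) and (3) we may assume $\kappa\ge2$, and we use Feynman's parametrization of a product. A polynomial $c_2|x|^2-2c_1\cdot x+c_3$ with $c_2>0$ and $D=c_2c_3-|c_1|^2>0$ equals $\sqrt D/w[c_1/c_2,c_2/\sqrt D]$. So for $z>0$ there is a function $w_{(z)}$ of the form $w[\xi,\lambda]$ with
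\[
\frac1{w_i}+\frac z{w_j}=\frac{\sqrt{D(z)}}{w_{(z)}},\qquad D(z)=1+z^2+\frac z{q_{ij}} .
\]
For $0<\varsigma<N-\alpha$, scaling in $z$ gives $w_i^{N-\alpha-\varsigma}w_j^\varsigma=c\int_0^\infty z^{\varsigma-1}(1/w_i+z/w_j)^{\alpha-N}dz$. Applying \eqref{FH} to $w_{(z)}$, we obtain
\begin{equation}\label{Fey}
I_\alpha(w_i^{N-\alpha-\varsigma}w_j^\varsigma)=c\,C_\alpha\int_0^\infty z^{\varsigma-1}D(z)^{\alpha-N/2}\Big(\frac1{w_i}+\frac z{w_j}\Big)^{-\alpha}dz .
\end{equation}

(2) Take $\alpha=\varsigma=b$ and split the integral at $z=q_{ij}$. By \eqref{ratio},
\[
I(w_i^{N-2b}w_j^b)\lesssim q_{ij}^bw_i^b+w_j^b\int_{q_{ij}}^\infty\Big(\frac z{q_{ij}}\Big)^{b-N/2}\frac{dz}z\lesssim w_j^b .
\]
Since $M^{N-b}t^b\le\sum_{i\ne j}\min\{w_i^{N-b},w_i^{N-2b}w_j^b\}$, it follows that
\[
I(M^{N-b}t^b)\lesssim\sum_{i\ne j}\min\{w_i,w_j\}^b\lesssim M^bt^b .
\]
H\"older's inequality between this bound and $I(M^{N-b})\lesssim M^b$ gives (2).

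(3) The kernel of $G$ is positive, so $|f_1|\le f_2$ implies $\|Gf_1\|\le\|Gf_2\|$.

Suppose first that $2\gamma\ne N-a$. By \eqref{HLS} and Lemma \ref{Lt}, the norm is $\lesssim|t^\gamma|_r\lesssim\eta$. Choose $i,j$ with $q_{ij}=q$. The function $M^{N-a}t^\gamma\ge M^{N-a-\gamma}\min\{w_i,w_j\}^\gamma$ is bounded below both by $q^\gamma w_i^{N-a}$ and by $D(1)^{-(N-a)/2}w_{(1)}^{N-a}$. Since $D(1)\approx1/q$ and $\|G(w^{N-a})\|$ is a constant, the lower bound follows.

If $2\gamma=N-a$, then $M^{N-a}t^\gamma=\max_{i\ne j}(w_iw_j)^\gamma$. Use \eqref{Fey} with $\alpha=a$ and $\varsigma=\gamma=s+a/2$. We have $D(z)\ge z/q_{ij}$ for all $z$. By \eqref{ratio}, $D(z)\le4z/q_{ij}$ for $w_j/w_i\le z\le2w_j/w_i$. Therefore $G((w_iw_j)^\gamma)\approx q_{ij}^s(w_iw_j)^{a/2}$, and
\[
\|G((w_iw_j)^\gamma)\|^2\approx q_{ij}^s\int(w_iw_j)^{N/2}\approx q_{ij}^{2\gamma}|\log q_{ij}| .\qedhere
\]
\end{proof}

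Treating $|z|\le1/2$ and $|z|>1/2$ separately, one finds for all real $z$
\begin{align}
\big||1+z|^p-1\big|+|g(1+z)-1|&\lesssim|z|+|z|^p,\label{el1}\\
\big||1+z|^p-1-pz\big|+|g(1+z)-1-(p-1)z|&\lesssim z^2+|z|^{2^*}.\label{el2}
\end{align}

\begin{proposition}\label{PE}
The function $E=F(\sigma)-\sum_iF(U_i)$ satisfies $|E|\lesssim M^{N-a}t^\gamma$, and $\Gamma(\sigma)\lesssim\eta$. If $\kappa_-=0$, then $\Gamma(\sigma)\approx\eta$.
\end{proposition}

\begin{proof}
We have $\D(\sigma)=-GE$ and
\begin{equation}\label{Edec}
E=I(R)g(\sigma)+\sum_jV_j\big(g(\sigma)-g(U_j)\big),\qquad R=|\sigma|^p-\sum_jW_j^p .
\end{equation}
On $\Omega_i$ we have $\sigma=U_i(1+O(t^a))$, so $|R|\lesssim M^{N-b}t^a$ by \eqref{el1}. Lemma \ref{Lpot}(2) bounds the first term of \eqref{Edec}. On $\Omega_i$, the summand $j=i$ is $O(M^{N-a}t^a)$ and the others are $O(M^{N-a}t^b)$.

If $\kappa_-=0$, all the terms in \eqref{Edec} are nonnegative. At a point where $w_i=M$ and $w_j=tM$, $j\ne i$, we have $\sigma\ge(1+t^a)W_i$ and $\sigma\ge2W_j$. So the summands $i$ and $j$ add up to at least $cM^{N-a}(t^a+t^b)$. Both statements on $\Gamma(\sigma)$ now follow from Lemma \ref{Lpot}(3).
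\end{proof}

\section{Spectrum of the linearized operator}\label{S3}

Define
\[
T_i\phi=p\,I\big(g(U_i)\phi\big)g(U_i)+V_ig'(U_i)\phi,\qquad A_i=GT_i,\qquad A=\sum_iA_i .
\]
These operators do not depend on the signs. The function $V_ig'(U_i)$ is a multiple of $w_i^{2s}\in L^{N/(2s)}$. Together with \eqref{HLS}, this gives $\|T_i\phi\|_{L^r}\lesssim\|\phi\|$.

Put $Z_i^l=U_i\omega_i^l$ for $1\le l\le N+1$. These are fixed multiples of $\lambda_i^{-1}\partial_{\xi_i^l}U_i$ for $l\le N$, and of $\lambda_i\partial_{\lambda_i}U_i$ for $l=N+1$. Let $\Z$ be the span of all the $Z_i^l$, and let $\Pi$ be the orthogonal projection onto $\Z^\perp$.

Nondegeneracy was proved by means of the Funk--Hecke formula in \cite{LLTX}; see also \cite{LYZ,DHP}. The same computation works for all parameters.

\begin{proposition}\label{Pspec}
The operator $A_i$ is compact and self-adjoint on $\dot H^s$. Its eigenvalues are
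\[
\nu_n=\chi_n(a)\big(p\chi_n(b)+p-1\big),\qquad n\ge0,
\]
with eigenfunctions $W_iY(\omega_i)$, $\deg Y=n$. They decrease strictly to $0$, and $\nu_1=1$. In particular $\ker(1-A_i)$ is spanned by $Z_i^1,\dots,Z_i^{N+1}$.
\end{proposition}

\begin{proof}
By \eqref{FH}, $T_i(W_iY)=(p\chi_n(b)+p-1)F(W_i)Y$ and $G(F(W_i)Y)=\chi_n(a)W_iY$. The second identity says that
\begin{equation}\label{dual}
\langle\phi,W_iY(\omega_i)\rangle=\chi_n(a)^{-1}\int\phi\,F(W_i)Y(\omega_i)\qquad(\phi\in\dot H^s).
\end{equation}
The last integral is a multiple of $\int_{\Sp^N}(\phi/W_i)Y\,d\omega_i$, and $\phi/W_i\in L^{2^*}(\Sp^N)$. Hence an orthogonal basis of spherical harmonics yields an orthogonal basis of $\dot H^s$ which diagonalizes $A_i$. The numbers $\chi_n(\alpha)$ decrease strictly to $0$ because $\alpha<N/2$. Finally $p\chi_1(b)+p-1=(N-a)/a=1/\chi_1(a)$.
\end{proof}

For $i\ne j$ we have $w_i^{N-a}w_j^a\le M^Nt^a$. So \eqref{dual} gives $\langle W_iY(\omega_i),W_jY'(\omega_j)\rangle=o(1)$ for fixed harmonics $Y,Y'$. Approximating $A_i$ and $A_j$ by spectral truncations, we deduce
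\begin{equation}\label{orth}
\|A_iA_j\|=o(1)\qquad(i\ne j).
\end{equation}
Also, the Gram matrix of the $Z_i^l$ is $c\,\mathrm{Id}+o(1)$ with $c>0$. Thus
\begin{equation}\label{gram}
\|Z\|\approx\max_{i,l}|\langle Z,Z_i^l\rangle|\quad\text{and}\quad|Z|\lesssim\|Z\|M^a\qquad\text{for }Z\in\Z .
\end{equation}

\begin{proposition}\label{Pinv}
There is $C_0$ such that, for small $\delta$, every $\phi\in\Z^\perp$ satisfies $\|\phi\|\le C_0\|\Pi(1-A)\phi\|$. In particular the self-adjoint operator $\Pi(1-A)$ is invertible on $\Z^\perp$.
\end{proposition}

\begin{proof}
Let $f=(1-A)\phi$. By \eqref{orth}, $A_if=(1-A_i)A_i\phi+o(\|\phi\|)$. Since $A_i\phi\perp\ker(1-A_i)$, Proposition \ref{Pspec} gives $\|A_i\phi\|\lesssim\|f\|+o(\|\phi\|)$. As $\phi=f+\sum_iA_i\phi$, we get $\|\phi\|\lesssim\|f\|$. Finally,
\[
\langle f,Z_i^l\rangle=-\sum_{j\ne i}\langle\phi,A_jA_iZ_i^l\rangle=o(\|\phi\|),
\]
so $\|f-\Pi f\|=o(\|\phi\|)$ by \eqref{gram}.
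\end{proof}

\section{Stability for the Euler--Lagrange equation}\label{S4}

\subsection{Best approximation}
The following is a signed version of a standard fact; compare \cite{BC}.

\begin{lemma}\label{Lmod}
Assume \eqref{close} with $\delta$ small. Then $u$ has a closest point in $\M$. For every closest point $\sigma$ we have $u-\sigma\in\Z^\perp$ and, after relabelling,
\[
\epsilon_i=\widetilde\epsilon_i,\qquad w_i=(1+o(1))\widetilde w_i\ \text{ uniformly on }\R^N,\qquad q(\sigma)=(1+o(1))q(\widetilde\sigma).
\]
\end{lemma}

\begin{proof}
We claim that every $\sigma\in\M$ with $\|\sigma-\widetilde\sigma\|\le3\delta$ can be relabelled so that $\epsilon_i=\widetilde\epsilon_i$ and $|\lambda_i/\widetilde\lambda_i-1|+\widetilde\lambda_i|\xi_i-\widetilde\xi_i|=o(1)$. It suffices to prove this along a subsequence of any sequence with $\delta\to0$.

Rescale so that $\widetilde W_i$ becomes $W[0,1]$. In this frame $\widetilde\sigma$, and hence $\sigma$, converges weakly to $\widetilde\epsilon_iW[0,1]$. A bubble whose parameters leave every compact subset of $\R^N\times(0,\infty)$ tends weakly to zero. So, along a subsequence, at least one bubble of $\sigma$ has convergent parameters in this frame. No bubble can do so in two frames, because $q(\widetilde\sigma)\to0$. There are $\kappa$ frames and $\kappa$ bubbles, so each frame has exactly one, and it converges to $\widetilde\epsilon_iW[0,1]$. This proves the claim.

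A minimizing sequence therefore has parameters in a compact set, and the minimum is attained. Differentiating in the parameters gives $u-\sigma\in\Z^\perp$. The claim gives $w_i=(1+o(1))\widetilde w_i$. The statement on $q$ follows, since $1/q_{ij}=\sup(w_i/w_j)+\inf(w_i/w_j)$ by \eqref{cos}.
\end{proof}

\subsection{Two expansions and their consequences}
The next two propositions are proved in Section \ref{S5}.

\begin{proposition}\label{P1}
Let $v,\phi\in\dot H^s$ satisfy $|v-\sigma|\le\delta M^a$ and $\|\phi\|\le\delta$. Then
\[
\Big\|F(v+\phi)-F(v)-\sum_iT_i\phi\Big\|_{L^r}\le o(1)\big(\|\phi\|+q^{(N-a)/2}\big),
\]
and consequently
\begin{equation}\label{lin}
\D(v+\phi)=\D(v)+(1-A)\phi+o\big(\|\phi\|+q^{(N-a)/2}\big)\quad\text{in }\dot H^s .
\end{equation}
If $\kappa_-=0$, the term $q^{(N-a)/2}$ can be omitted.
\end{proposition}

For $0<\alpha<N/2$, $0<x<1/2$ and $h=1/(2x)$, set
\[
K_\alpha(x)=\int_{\Sp^N}\omega^1\big(h-\sqrt{h^2-1}\,\omega^1\big)^{-\alpha}d\omega .
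\]
This function is continuous. The bracket is at least $h(1-\omega^1)/2$, and $(1-\omega^1)^{-\alpha}$ is integrable. By dominated convergence,
\[
\lim_{x\to0}x^{-\alpha}K_\alpha(x)=2^\alpha\int_{\Sp^N}\omega^1(1-\omega^1)^{-\alpha}d\omega>0 .
\]
Define the \emph{force} on the $k$-th bubble by
\begin{equation}\label{force}
\f_k=\sum_{j\ne k}\Theta_{kj}\,\e_{kj}\in\R^{N+1},\qquad\Theta_{kj}=\Theta_{jk}=\epsilon_j\epsilon_k\frac{N-a}aK_a(q_{kj})+K_b(q_{kj}).
\end{equation}
Since $(N-a)/a>1$, there are constants $c_\pm>0$ such that
\begin{equation}\label{Theta}
\Theta_{kj}=\begin{cases}
(c_++o(1))\,q_{kj}^\gamma&\text{if }b<a\text{ or }\epsilon_j=\epsilon_k,\\
-(c_-+o(1))\,q_{kj}^\gamma&\text{if }b\ge a\text{ and }\epsilon_j\ne\epsilon_k .
\end{cases}
\end{equation}

Fix any $\theta$ with $\gamma<\theta<\min\{2\gamma,N/2\}$. Note that $\eta^2\lesssim q^\theta$.

\begin{proposition}\label{P2}
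If $u=\sigma+\rho$ with $\|\rho\|\le1$, then for all $k$ and $l$
\[
\langle\D(u),Z_k^l\rangle=-c_*\f_k^l+O\big(q^\theta+\|\rho\|^2\big),
\]
where $c_*>0$ depends only on $N,s,\mu$.
\end{proposition}

Condition \eqref{H} is used only in the following lemma.

\begin{lemma}\label{Lforce}
If \eqref{H} holds and $\delta$ is small, then $\max_k|\f_k|\gtrsim q^\gamma$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of configurations with $0<q\to0$ and $\f_k/q^\gamma\to0$ for all $k$. Pass to a subsequence along which the signs are fixed, $\Theta_{kj}/q^\gamma\to\vartheta_{kj}$ and $\e_{kj}\to\bar\e_{kj}$. Then
\begin{equation}\label{equil}
\sum_{j\ne k}\vartheta_{kj}\bar\e_{kj}=0\qquad\text{for every }k .
\end{equation}
Join $i$ and $j$ by an edge if $\vartheta_{ij}\ne0$. By \eqref{Theta} there is at least one edge, and $q_{ij}\ge cq$ along the sequence for each edge $ij$, with some $c>0$. Let $\mathcal C$ be a connected component that contains an edge.

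If $ij$ is an edge and $k\ne i,j$, then $\bar\e_{ki}=\bar\e_{kj}$ by \eqref{angle}. So if $\mathcal C\setminus\{k\}$ is connected, the vectors $\bar\e_{kj}$ with $j\in\mathcal C\setminus\{k\}$ coincide. Hence \eqref{equil} gives
\begin{equation}\label{scalar}
\sum_{j\ne k}\vartheta_{kj}=0\qquad\text{whenever }k\in\mathcal C\text{ and }\mathcal C\setminus\{k\}\text{ is connected.}
\end{equation}

Suppose that all edges of $\mathcal C$ have positive weight. Then \eqref{scalar} fails for a leaf $k$ of a spanning tree of $\mathcal C$, a contradiction.

Otherwise $b\ge a$ and $\mathcal C$ contains both signs. By \eqref{H}, $1\le\kappa_+\kappa_-\le3$. So $\kappa\le4$, and some $k\in\mathcal C$ is the only bubble of its sign. All edges at $k$ have negative weight, so $\mathcal C\setminus\{k\}$ is disconnected by \eqref{scalar}. As it has at most three vertices, one of its components is a single vertex. That vertex lies on exactly one edge, which contradicts \eqref{equil}.
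\end{proof}

We will use that \emph{$\D$ is weakly sequentially continuous on $\dot H^s$}. Indeed, let $u_m\rightharpoonup u$. Then $u_m\to u$ in $L^d_{\rm loc}$ for $d<2^*$. Hence $|u_m|^p\rightharpoonup|u|^p$ in $L^{2^*/p}$, and $I(|u_m|^p)\rightharpoonup I(|u|^p)$ in the dual space $L^{N/b}$. For $\varphi\in C_c^\infty$ we have $g(u_m)\varphi\to g(u)\varphi$ strongly in $L^{2^*/p}$. So the bounded sequence $F(u_m)$ converges weakly to $F(u)$ in $L^r$.

\begin{lemma}\label{Lcorr}
For arbitrary signs and small $\delta$ there is $\rho_\sigma\in\Z^\perp$ such that
\[
\Pi\D(\sigma+\rho_\sigma)=0,\qquad\|\rho_\sigma\|\lesssim\eta,\qquad|\rho_\sigma|\le o(1)M^a,
\]
and
\begin{equation}\label{Gcorr}
\Gamma(\sigma+\rho_\sigma)\lesssim\max_k|\f_k|+q^\theta\lesssim q^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the sum of the truncations of the $A_i$ to degrees $n\le n_0$, where $n_0$ is fixed so that $\|A-B\|\le1/(8C_0)$. Then $|B\phi|\lesssim\|\phi\|M^a$ pointwise. By Proposition \ref{Pinv}, the operator $\mathcal L=\Pi(1-B)$ is invertible on $\Z^\perp$, with $\|\mathcal L^{-1}\|\le2C_0$. For $\rho\in\Z^\perp$ put
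\[
\Phi(\rho)=\rho-\mathcal L^{-1}\Pi\D(\sigma+\rho)=\mathcal L^{-1}\Pi\big(GF(\sigma+\rho)-\sigma-B\rho\big).
\]
By \eqref{lin}, the last bracket equals $(A-B)\rho-\D(\sigma)+o(\|\rho\|+\eta)$. With Proposition \ref{PE}, this gives $\|\Phi(\rho)\|\le C_1\eta+\frac12\|\rho\|$ for a fixed $C_1$, when $\delta$ and $\|\rho\|$ are small. Consider
\[
\mathcal K=\{\rho\in\Z^\perp:\ \|\rho\|\le2C_1\eta,\ |\rho|\le M^a\}.
\]

Let $\rho\in\mathcal K$ and $f=F(\sigma+\rho)-\sum_iF(U_i)$. By the definition of $\Phi$,
\[
\Phi(\rho)=Gf+B(\Phi(\rho)-\rho)+Z\qquad\text{for some }Z\in\Z .
\]
All the other terms have norm $O(\eta)$, hence so does $Z$. By the bound on $B$ and \eqref{gram}, the last two terms are pointwise $O(\eta)M^a$. Next, $|f|\lesssim M^{N-a}$ because $|\sigma+\rho|\lesssim M^a$. Also $\|f\|_{L^r}=o(1)$, by Propositions \ref{PE} and \ref{P1}. Hence $|f/M^{N-a}|_d=o(1)$ for every finite $d$, and Lemma \ref{Lpot}(1) gives $|Gf|\le o(1)M^a$. Thus $|\Phi(\rho)|\le o(1)M^a$, and $\Phi(\mathcal K)\subset\mathcal K$.

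The set $\mathcal K$ is nonempty and convex, and it is compact and metrizable in the weak topology. The map $\Phi$ is weakly continuous on it. The Schauder--Tychonoff theorem provides a fixed point $\rho_\sigma$. Since $\D(\sigma+\rho_\sigma)\in\Z$, estimate \eqref{Gcorr} follows from \eqref{gram}, Proposition \ref{P2} and \eqref{Theta}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $\sigma$ be a closest point and $\rho=u-\sigma$. By Lemma \ref{Lmod}, $\rho\in\Z^\perp$, $\|\rho\|\le\delta$ and $q\le2\delta$. Combine \eqref{lin} for $v=\sigma$ with Propositions \ref{PE} and \ref{Pinv}. Since $q^{(N-a)/2}\le\eta$, we obtain
\begin{equation}\label{first}
\|\rho\|\lesssim\Gamma(u)+\eta .
\end{equation}
As $\Gamma(u)\lesssim1$ and $\eta^2\lesssim q^\theta$, Lemma \ref{Lforce} and Proposition \ref{P2} now give
\[
q^\gamma\lesssim\max_k|\f_k|\lesssim\Gamma(u)+q^\theta+\|\rho\|^2\lesssim\Gamma(u)+q^\theta .
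\]
The last term can be absorbed because $\theta>\gamma$. This proves \eqref{intest}. Then $\eta=\tau(q^\gamma)\lesssim\tau(\Gamma(u))$, and \eqref{first} gives \eqref{distest}.\qed

\subsection{Proof of Theorem \ref{T2}}
Here $b\ge a=\gamma$. Since $F$ is odd, we may assume $\kappa_+\ge\kappa_-$. Then either $\kappa_+,\kappa_-\ge2$, or $\kappa_+\ge4$ and $\kappa_-=1$. Let $e_1$ be the first coordinate vector of $\R^N$, and let $\Lambda\to\infty$. We first build configurations in which the forces nearly cancel.

\medskip
\textbf{Case 1: $\kappa_+,\kappa_-\ge2$.} For $L>1$ take $w_{1,2}=w[\pm e_1,\Lambda]$ with positive sign, and $w_{3,4}=w[\pm Le_1,\Lambda/L]$ with negative sign. Then $q_{12}=q_{34}$, $q_{13}=q_{24}$ and $q_{14}=q_{23}$. So the sum $\sum_{j\le4,\,j\ne k}\Theta_{kj}$ is the same for $k=1,\dots,4$. By \eqref{Theta}, this sum multiplied by $\Lambda^{2a}$ tends to
\[
c_+4^{-a}-c_-L^a\big((L-1)^{-2a}+(L+1)^{-2a}\big).
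\]
The limit is negative for $L$ near $1$ and positive for large $L$. By continuity the sum vanishes at some $L=L(\Lambda)$ in a fixed compact subinterval of $(1,\infty)$. All six interactions are comparable to $\Lambda^{-2}$. Hence $|\e_{ki}-\e_{kj}|\lesssim\Lambda^{-1}$ for distinct $i,j,k\le4$, by \eqref{angle}.

\medskip
\textbf{Case 2: $\kappa_+\ge4$, $\kappa_-=1$.} We balance the attraction between positive bubbles against the repulsion of a central negative one, as in the solutions of \cite{DMPP}. For $L>0$ take $w_{1,2}=w[\pm Le_1,\Lambda]$ with positive sign, and $w_5=w[0,1/\Lambda]$ with negative sign. Then $q_{15}=q_{25}$ and
\[
\Lambda^{2a}(\Theta_{12}+\Theta_{15})\to c_+(2L)^{-2a}-c_- .
\]
Choose $L=L(\Lambda)$ in a fixed compact subinterval of $(0,\infty)$ so that $\Theta_{12}+\Theta_{15}=0$. By Lemma \ref{Lgeo} we can define two more positive bubbles by $\zeta_{53}=-\zeta_{51}$ and $\zeta_{54}=-\zeta_{52}$. Then \eqref{cos} gives
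\[
q_{34}=q_{12},\qquad q_{35}=q_{45}=q_{15},\qquad h_{i,j+2}=2h_{15}^2-h_{ij}\approx\Lambda^4\quad(i,j\in\{1,2\}).
\]
The four contributions to $\f_5$ cancel exactly. For $k\le4$, the contributions to $\f_k$ of bubble $5$ and of the partner of bubble $k$ have opposite coefficients. By \eqref{angle} their directions differ by $O(\Lambda^{-1})$.

\medskip
In both cases take the remaining bubbles of the form $w[0,\lambda]$, with scales $\lambda\le\Lambda^{-2}$ so small and so far apart that all their interactions are at most $\Lambda^{-4}$. The resulting $\widetilde\sigma\in\M$ has
\[
q:=q(\widetilde\sigma)\approx\Lambda^{-2},\qquad\max_k|\f_k|\lesssim q^{a+1/2}+q^{2a}.
\]
Put $u=\widetilde\sigma+\rho_{\widetilde\sigma}$. By Lemma \ref{Lcorr}, $\|u-\widetilde\sigma\|\to0$ and
\begin{equation}\label{small}
\Gamma(u)\lesssim q^{a+1/2}+q^\theta=o(q^a).
\end{equation}
By Lemma \ref{Lmod}, a closest point $\sigma$ to $u$ has $q(\sigma)=(1+o(1))q$. This proves the first assertion.

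\medskip
\textbf{The distance.} Let $s=1$ and $N\ge4$. We may take $\theta=a+1/2$, so that $\Gamma(u)\lesssim q^{(N-1)/2}$. Put $\eta_0=q^{(N-a)/2}=q^{(N+2)/4}$. The definition of $\tau$ gives
\[
\Gamma(u)\le\tau(\Gamma(u))=\begin{cases}O(\eta_0),&N=4,\\ o(\eta_0),&N\ge5 .\end{cases}
\]
By \eqref{lin}, $\Gamma(\sigma)\le\Gamma(u)+C\|u-\sigma\|+o(\eta_0)$. It is therefore enough to prove, along a sequence $\Lambda\to\infty$, that
\begin{equation}\label{goal}
\liminf\Gamma(\sigma)/\eta_0>0,\qquad\text{and}\qquad\Gamma(\sigma)/\eta_0\to\infty\ \text{ if }N=4 .
\end{equation}

Choose the sequence so that $L(\Lambda)$ converges, and call the limit $L$. The functions $\Lambda w_j$ converge, locally uniformly away from finitely many poles, to limits $\bar w_j$. By Lemma \ref{Lmod} the limits are the same for $\sigma$ and $\widetilde\sigma$. The nonzero ones are
\begin{align*}
&\bar w_{1,2}=|x\mp e_1|^{-2},\quad\bar w_{3,4}=L|x\mp Le_1|^{-2}&&\text{in Case 1},\\
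&\bar w_{1,2}=|x\mp Le_1|^{-2},\quad\bar w_5=1&&\text{in Case 2}.
\end{align*}
In Case 2 we have $\bar w_3=\bar w_4=0$ because, for $\widetilde\sigma$, \eqref{cos} gives $w_5/w_{j+2}=2h_{15}-w_5/w_j$ for $j=1,2$.

Translate the pole of $\bar w_1$ to the origin. The functions
\[
S=\sum_{j\ne1}\epsilon_j\bar w_j^a,\qquad\Psi=\sum_{j\ne1}\bar w_j^b,\qquad S_*=\sum_{j\ne1}\epsilon_j\bar w_j^{N-a}
\]
are smooth near $0$. By Lemma \ref{Lpot}(1) with $\varphi=t^a$, the term $I(R)g(\sigma)$ in \eqref{Edec} is $o(1)M^{N-a}$. So $\Lambda^{N-a}E$ converges, locally uniformly in a punctured neighbourhood of $0$, to a positive multiple of
\[
\bar E=|x|^{-2(N-a)}\Big[\big(1+|x|^{2b}\Psi\big)\big(1+|x|^{2a}S\big)^{p-1}-1-|x|^{2(N-a)}S_*\Big].
\]
We examine $\bar E$ as $x\to0$, noting that $2(N-a)-2a=4$.

Suppose that $b=a$, so that $(N-a)/a=p$. For $\widetilde\sigma$ we have $\Lambda^2q_{1j}\to\bar w_j(0)$ and $\sum_{j\ne1}\Theta_{1j}=o(q^a)$. By \eqref{force} this means $pS(0)+\Psi(0)=0$. Hence
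\[
|x|^4\bar E(x)\to\Psi(0)+(p-1)S(0)=\Psi(0)/p>0 .
\]

Suppose that $b>a$. The powers of $|x|$ take the same values at $x$ and $-x$. Applying the mean value theorem with these powers held fixed, we get
\[
\bar E(x)-\bar E(-x)=2(p-1)|x|^{-4}\,\nabla S(0)\cdot x+o(|x|^{-3}).
\]
Here $\nabla S(0)\ne0$. Indeed $\partial_1S(0)=-2a(2L)^{-2a-1}$ in Case 2, while in Case 1
\[
\partial_1S(0)=-2a\big(2^{-2a-1}+L^a(L-1)^{-2a-1}-L^a(L+1)^{-2a-1}\big)<0 .
\]

In either situation there is $\varphi\in C_c^\infty(\{1<|x|<2\})$, nonnegative if $b=a$ and odd if $b>a$, such that
\[
\int\bar E(x)\varphi(2^jx)\,dx\ge2^{(3-N)j}\qquad\text{for all }j\ge j_0 .
\]
Now $\Gamma(\sigma)=\|E\|_{\dot H^{-1}}$ and $\eta_0\approx\Lambda^{-(N-a)}$. Testing $E$ against $\varphi(2^{j_0}\cdot)$ proves the first part of \eqref{goal}.

If $N=4$, test against $\varphi_J=\sum_{j=j_0+1}^{j_0+J}2^j\varphi(2^j\cdot)$. The summands have disjoint supports, so $\|\nabla\varphi_J\|_{L^2}=\sqrt J\,\|\nabla\varphi\|_{L^2}$, while $\int\bar E\varphi_J\ge J$. Thus $\liminf\Gamma(\sigma)/\eta_0\ge c\sqrt J$ for every $J$, with $c>0$ independent of $J$. This completes the proof of \eqref{goal}.\qed

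\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $\rho_\sigma$ from Lemma \ref{Lcorr}. It obeys the stated bounds, since $\sigma\approx M^a$. Let $v=\sigma+\rho_\sigma$ and $\phi=u-v$. Then $\phi\in\Z^\perp$ and $\|\phi\|=o(1)$. Because $\kappa_-=0$, Proposition \ref{P1} gives
\[
\D(u)=\D(v)+(1-A)\phi+o(\|\phi\|).
\]
With \eqref{Gcorr} this yields $\Gamma(u)\lesssim q^\gamma+\|\phi\|$. Applying $\Pi$, and using $\Pi\D(v)=0$ and Proposition \ref{Pinv}, we get $\|\phi\|\lesssim\Gamma(u)$. Finally $q^\gamma\lesssim\Gamma(u)$ by Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $u_m\ge0$ satisfy the energy bounds, with $\Gamma(u_m)\to0$. G\'erard's profile decomposition \cite{Ge} gives, along a subsequence,
\[
u_m=\sum_{j\le J}\lambda_{j,m}^a\,\phi_j\big(\lambda_{j,m}(\cdot-\xi_{j,m})\big)+R_m^J,\qquad\lim_{J\to\infty}\limsup_{m\to\infty}\|R_m^J\|_{L^{2^*}}=0 .
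\]
Here $\phi_j$ is the weak limit of $u_m$ in the $j$-th frame, $\sum_j\|\phi_j\|^2<\infty$, and $q_{ij}\to0$ for $i\ne j$.

By the weak continuity of $\D$, each $\phi_j$ is a nonnegative solution of $\phi_j=GF(\phi_j)$. So it is zero or positive, and in the second case it is a bubble by \cite{Le}. Hence only finitely many $\phi_j$ are nonzero, and $\|u_m-\sigma_m\|_{L^{2^*}}\to0$ for sums $\sigma_m$ of a fixed number of positive bubbles with $q(\sigma_m)\to0$. The map $F:L^{2^*}\to L^r$ is uniformly continuous on bounded sets, by \eqref{HLS}. Therefore
\[
\|u_m-\sigma_m\|\le\Gamma(u_m)+\Gamma(\sigma_m)+C\|F(u_m)-F(\sigma_m)\|_{L^r}\to0 .
\]
The energy bounds force the number of bubbles to be $\kappa$. It follows that \eqref{close} holds whenever $\Gamma(u)$ is below a fixed threshold, and then Theorem \ref{T1} applies. Above the threshold the estimate holds because $\dist(u,\M)$ is bounded.

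We turn to optimality. Suppose that $\kappa\ge2$ and $2\gamma\ge N-a$, so that $q^\gamma=o(\eta)$. Take any $\sigma\in\M$ with $q\to0$, and let $u=\sigma+\rho_\sigma>0$. A closest point $\sigma'$ to $u$ has $q(\sigma')\approx q$. So $\Gamma(u)\approx q^\gamma$, by \eqref{Gcorr} and \eqref{intest}. Propositions \ref{PE} and \ref{P1} give
\[
\eta\lesssim\Gamma(\sigma')\lesssim\Gamma(u)+\|u-\sigma'\| .
\]
Hence $\dist(u,\M)\gtrsim\eta\gtrsim\tau(\Gamma(u))$.

In the other cases $\tau(x)=x$. Take $u=(1+z)\sigma$ with $z\downarrow0$ and $\eta\le z^2$. Since $F$ is homogeneous of degree $2p-1>1$ and $\Gamma(\sigma)\lesssim z^2$, we have $\Gamma(u)\approx z$. For a closest point $\sigma'$,
\[
\Gamma(u)\lesssim\Gamma(\sigma')+\|u-\sigma'\|\lesssim z^2+\dist(u,\M).
\]
Hence $\dist(u,\M)\gtrsim\Gamma(u)$.
\end{proof}

\section{Proofs of Propositions \ref{P1} and \ref{P2}}\label{S5}

\subsection{Proof of Proposition \ref{P1}}
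Write $F(v+\phi)-F(v)=F_1+F_2$, where
\[
F_1=p\int_0^1I\big(g(v+z\phi)\phi\big)\,g(v+\phi)\,dz,\qquad F_2=I(|v|^p)\big(g(v+\phi)-g(v)\big).
\]

\emph{The term $F_1$.} The map $g:L^{2^*}\to L^{2^*/(p-1)}$ is uniformly continuous on bounded sets. Moreover $|g(\sigma)-\sum_ig(U_i)|\lesssim M^{a(p-1)}t^{a\min\{1,p-1\}}$. By Lemma \ref{Lt}, $g(v+z\phi)=\sum_ig(U_i)+o(1)$ in $L^{2^*/(p-1)}$, uniformly for $z\in[0,1]$. So \eqref{HLS} gives
\[
F_1=p\sum_{i,j}I\big(g(U_i)\phi\big)g(U_j)+o(\|\phi\|)\quad\text{in }L^r .
\]
Let $i\ne j$. H\"older's inequality in the convolution gives
\[
\big|I(g(U_i)\phi)\,g(U_j)\big|\le(V_iW_j^p)^{1-1/p}\,I(|\phi|^p)^{1/p}.
\]
Here $\int V_iW_j^p\lesssim\int t^bd\m=o(1)$ and $\|I(|\phi|^p)\|_{L^{N/b}}\lesssim\|\phi\|^p$. Since $\frac1r=1-\frac1p+\frac b{Np}$, these terms are $o(\|\phi\|)$ in $L^r$. Thus only the terms $i=j$ remain, and they are the nonlocal parts of the $T_i\phi$.

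\emph{The term $F_2$.} Put $y=|\phi|/M^a$, so that $|y|_{2^*}\lesssim\|\phi\|$. Let $\varsigma=\min\{2,2^*-1\}>1$. We have $\big||v|^p-\sum_jW_j^p\big|\lesssim(\delta+t^a)M^{N-b}$. By Lemma \ref{Lpot},
\[
\big|I(|v|^p)-V_i\big|\lesssim(\delta+t^\gamma)M^b\quad\text{on }\Omega_i .
\]
Fix $t_0>0$ such that, for small $\delta$, $|v-U_i|\le W_i/2$ on $\Omega_i\cap\{t\le t_0\}$. On this set
\[
|g'(v)-g'(U_i)|\lesssim(\delta+t^a)M^{a(p-2)},\qquad|g(v+\phi)-g(v)-g'(v)\phi|\lesssim M^{a(p-1)}\big(y^\varsigma+y^{2^*-1}\big).
\]
The second bound is Taylor's formula where $|\phi|\le|v|/2$, and follows from $p<2^*$ and $2<2^*$ elsewhere. Also $V_jg'(U_j)\lesssim(tM)^{2s}$ on $\Omega_i$ for $j\ne i$. Therefore, on $\{t\le t_0\}$,
\begin{equation}\label{F2}
\Big|F_2-\sum_jV_jg'(U_j)\phi\Big|\lesssim M^{N-a}\Big[(\delta+t^\gamma+t^{2s})y+y^\varsigma+y^{2^*-1}\Big].
\end{equation}

If $p\ge2$, or if $\kappa_-=0$ (in which case $v\approx M^a$), then $|g(v+\phi)-g(v)|\lesssim M^{a(p-1)}(y+y^{2^*-1})$ everywhere. So \eqref{F2} holds on $\{t>t_0\}$ as well. We have $\frac1r=\frac{2s}N+\frac1{2^*}$ and $r(2^*-1)=2^*$. Hence the $L^r$ norm of the right side of \eqref{F2} is at most a constant times
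\[
\big(\delta+|t^\gamma+t^{2s}|_{N/(2s)}\big)\|\phi\|+\|\phi\|^\varsigma=o(\|\phi\|).
\]

In the remaining case $p<2$, and $|g(v+\phi)-g(v)|\lesssim|\phi|^{p-1}$. Then \eqref{F2} holds everywhere once $M^{N-a}y^{p-1}\mathbf 1_{\{t>t_0\}}$ is added to its right side. By H\"older's inequality and Lemma \ref{Lt}, the $L^r$ norm of this term is at most
\[
|y|_{2^*}^{p-1}\,\m(\{t>t_0\})^{b/N}\lesssim q^{b/2}\|\phi\|^{p-1}
=q^{s(p-1)}\|\phi\|^{p-1}\big(q^{\frac{N-a}2}\big)^{2-p}\le q^{s(p-1)}\big(\|\phi\|+q^{\frac{N-a}2}\big).
\]
This proves the $L^r$ estimate, and \eqref{lin} follows from \eqref{HLS}.\qed

\subsection{Proof of Proposition \ref{P2}}
Fix $k$ and $l$, and put
\[
Z=Z_k^l,\qquad\psi=u-U_k,\qquad y=|\rho|/M^a,\qquad X=t^\gamma+y+y^p .
\]
Then $|Z|\le W_k$ and $|\psi|\lesssim M^a(1+y)$. On $\Omega_i$ we write $u=U_i(1+z)$, with $|z|\lesssim t^a+y$.

Call a function \emph{negligible} if its modulus is at most $CM^N(t^\theta+y^2+y^{2^*})$. By Lemma \ref{Lt}, its integral is then $O(q^\theta+\|\rho\|^2)$. The exponent $\theta$ is smaller than $2\gamma$, $N-a$ and $N-b$, and $y^p\le y+y^{2^*}$. So the following functions are negligible:
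\begin{equation}\label{negl}
M^Nt^\gamma X,\qquad M^N\big(z^2+|z|^{2^*}\big),\qquad M^Nt^{N-a}(1+y),\qquad M^Nt^{N-b}.
\end{equation}

Let $P=|u|^p-\sum_jW_j^p$ and $H=(g(u)-g(U_k))Z$. We have
\begin{equation}\label{PH}
|P|+|H|\lesssim M^{N-b}X .
\end{equation}
For $P$, and for $H$ on $\Omega_k$, this follows from \eqref{el1}. Outside $\Omega_k$ we use $|Z|\lesssim t^aM^a$ and $|g(u)|+|g(U_k)|\lesssim M^{a(p-1)}(1+y^p)$.

Set $V_*=I(g(U_k)Z)$, so that $|V_*|\le V_k$. By the symmetry of $I$,
\begin{equation}\label{split}
\int F(u)Z=\int I(P)H+\int PV_*+\int V_kg(u)Z+\sum_{j\ne k}\int V_jg(u)Z .
\end{equation}

\emph{The first term.} Since $2^*/p=N/(N-b)<2$, the HLS inequality and \eqref{PH} give
\[
\Big|\int I(P)H\Big|\lesssim|X|_{2^*/p}^2\lesssim|t^\gamma|_2^2+\|\rho\|^2\lesssim q^\theta+\|\rho\|^2 .
\]

\emph{The second and third terms.} Consider the two functions
\[
\big(P-p\,g(U_k)\psi\big)V_*\qquad\text{and}\qquad V_k\big(g(u)-g(U_k)-g'(U_k)\psi\big)Z .
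\]
On $\Omega_k$ both are $O\big(M^N(z^2+|z|^{2^*}+t^{N-b})\big)$, by \eqref{el2}. Outside $\Omega_k$ both are bounded by a constant times
\[
V_k(|P|+|H|)+w_k^{N-a}|\psi|\lesssim M^N\big(t^bX+t^{N-a}(1+y)\big).
\]
So they are negligible by \eqref{negl}. Up to $O(q^\theta+\|\rho\|^2)$, the second and third terms of \eqref{split} therefore add up to
\[
\int F(U_k)Z+\int\psi\,T_kZ=\langle U_k,Z\rangle+\langle\psi,A_kZ\rangle=\langle u,Z\rangle .
\]

\emph{The last terms.} For $j\ne k$ the function $V_j\big(g(u)-g(U_j)-g(U_k)\big)Z$ is negligible. Indeed, outside $\Omega_j$ it is bounded by
\[
V_j|H|+V_jW_j^{p-1}W_k\lesssim M^N\big(t^bX+t^{N-a}\big),
\]
and on $\Omega_j$, using \eqref{el1}, it is bounded by
\[
V_j|g(u)-g(U_j)|W_k+V_jW_k^p\lesssim M^N\big(t^aX+t^{N-b}\big).
\]

Inserting these facts in \eqref{split}, and recalling that $\int V_jg(U_j)Z=\langle U_j,Z\rangle$, we arrive at
\[
\langle\D(u),Z\rangle=-\sum_{j\ne k}\Big(\langle U_j,Z\rangle+\int V_jW_k^p\,\omega_k^l\Big)+O\big(q^\theta+\|\rho\|^2\big).
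\]
Define $c_*$ by $V_kW_k^p=2^Nc_*w_k^N$. By \eqref{dual} with $n=1$, the $j$-th summand equals
\[
c_*\int_{\Sp^N}\Big[\epsilon_j\epsilon_k\frac{N-a}a\Big(\frac{w_j}{w_k}\Big)^a+\Big(\frac{w_j}{w_k}\Big)^b\Big]\omega_k^l\,d\omega_k .
\]
By \eqref{cos} and the symmetry about the axis $\e_{kj}$, we have $\int_{\Sp^N}(w_j/w_k)^\alpha\,\omega_k\,d\omega_k=K_\alpha(q_{kj})\,\e_{kj}$. So the summand is $c_*\Theta_{kj}\e_{kj}^l$, and the proposition follows.\qed

\end{document}
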